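# Subharmonic balayage without the Blaschke condition: existence, exact order and sharp type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khabibullin and Shmeleva proved that a subharmonic function in the plane can be swept onto a closed system of rays if its Riesz measure satisfies a Blaschke condition, and that finite type is then preserved. We remove the Blaschke condition and characterize the regular closed sets in $\mathbb R^n$ onto which every subharmonic function can be swept. For every system of rays and every $p$, we compute the exact order needed to sweep all functions of finite type at order $p$. This order is at most $3p$, and the factor $3$ is sharp. Under the Blaschke condition, we extend the finite-type theorem to all regular closed cones in $\mathbb R^n$, with an explicit sharp constant.

## 1. Known and new results

Throughout, $n\ge2$, $p>0$, and $B_r=\{|x|<r\}$. Subharmonic functions are not identically $-\infty$, and the Riesz measure of $v$ is $\nu=\Delta v$. Put
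$$M(r,v)=\max_{|x|=r}v^+(x),\qquad \sigma_p(v)=\limsup_{r\to\infty}r^{-p}M(r,v).$$

Let $E\subset\mathbb R^n$ be closed, $\Omega=\mathbb R^n\setminus E$, and let $v$ be subharmonic on $\mathbb R^n$. Following [1, 2], a **balayage of $v$ onto $E$** is a subharmonic function on $\mathbb R^n$ that is harmonic in $\Omega$ and equals $v$ at every point of $E$.

We call $E$ **regular** if it is nonempty and non-thin at each of its points. In that case $G$ denotes the Green function of $\Omega$, and $\omega_y$ denotes harmonic measure at $y$.

A **system of rays** is a nonempty closed union $S\subset\mathbb C$ of rays from $0$. It is regular. Its **gaps** are the components
$$A=\{re^{i(\alpha+\theta)}:r>0,\ 0<\theta<\gamma\}$$
of its complement. Put $\kappa_A=\pi/\gamma\ge1/2$. The gap is **wide** if $\kappa_A\le p$, and **narrow** otherwise. The **Blaschke condition** in $A$ is
$$\int_{A\setminus B_1}r^{-\kappa_A}\sin(\kappa_A\theta)\,d\nu<\infty .$$
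It is equivalent to $G\nu\not\equiv\infty$ in $A$.

### Previous results

**Theorem A** (Khabibullin and Shmeleva [2, Theorems 7 and 8], completing Khabibullin [1]). *If $\nu$ satisfies the Blaschke condition in every gap of $S$, then $v$ has a balayage $u$ onto $S$ with Riesz measure*
$$\nu^{\rm bal}=\nu|_S+\int_\Omega\omega_y\,d\nu(y).$$
*If also $\sigma_p(v)<\infty$, one can choose $u$ with $\sigma_p(u)<\infty$.*

Without the Blaschke condition, $\nu^{\rm bal}$ is not locally finite. The best result I know in that case is due to Khabibullin, Shmeleva and Abdullina [3]. For $v$ of finite order they construct a *difference* of subharmonic functions, of the same order, that is harmonic off $S$ and equals $v$ on $S$ outside a polar set. Khabibullin [4] has an analogue for a strip and order at most $1$. Related work treats harmonic majorants in a single cone [5] and sweeping of dilation-automorphic functions in the plane [6].

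### Existence

An **$r$-island** is a bounded component of $\Omega\setminus\overline B_r$ whose closure meets $\overline B_r$.

**Theorem 1.** *For a regular closed set $E\subset\mathbb R^n$, the following are equivalent.*

1. *Every subharmonic function on $\mathbb R^n$ has a balayage onto $E$.*
2. *For every $r>0$, the union of the $r$-islands is bounded.*

Condition 2 is the "long islands" condition of harmonic approximation theory [7]. A cone has no islands. Hence **every subharmonic function in the plane, of arbitrary growth, has a subharmonic balayage onto every system of rays.**

### The exact order

Fix $S$ and $p$. A **chain ending at a ray $\ell$** is a finite sequence $(A_1,\lambda_1),\dots,(A_m,\lambda_m)$ of gaps and numbers such that:

- consecutive gaps have a common side, and $\ell$ is a side of $A_m$;
- $\lambda_1\ge\dots\ge\lambda_m>p$;
- each $\lambda_i/\kappa_{A_i}$ is an integer, and $\lambda_1/\kappa_{A_1}$ is odd.

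For a side $\ell$ of a gap, let $\rho(\ell)$ be the least $\lambda_1$ among chains ending at $\ell$. The minimum exists because at most $2T$ gaps have $\kappa_A\le T$. Put
$$\rho(S,p)=\max\{\rho(\ell):\ell\text{ is a side of a wide gap}\},$$
and put $\rho(S,p)=p$ if there is no wide gap.

**Theorem 2.** *Let $S$ be any system of rays, and let $\rho=\rho(S,p)$.*

*(a) Every subharmonic $v$ with $\sigma_p(v)<\infty$ has a balayage $u$ onto $S$ with $\sigma_\rho(u)<\infty$.*

*(b) There is a subharmonic $v$ with $\sigma_p(v)<\infty$ such that every balayage $u$ of $v$ onto $S$ satisfies $\liminf_{r\to\infty}r^{-\rho}M(r,u)>0$.*

Chains of length one give $\rho(\ell)\le p+2\kappa_A$ for the sides of a wide gap $A$. Therefore
$$p\le\rho(S,p)\le3p .$$
Some values, read off from the definition, are:

| $S$ | $\rho(S,p)$ |
|---|---|
| a line, $p\ge1$ | least odd integer greater than $p$ |
| one ray, $p\ge\frac12$ | least element of $\frac12+\mathbb Z$ greater than $p$ |
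| exactly one gap, of opening $\pi/p$ | $3p$ |
| exactly two gaps, a half-plane and an adjacent angle of opening $\gamma\le\pi/2$; $p=1$ | $\min(3,\pi/\gamma)$ |

For example, $v=|z|$ violates the Blaschke condition for $S=\mathbb R$. A balayage is
$$x-\tfrac2\pi(y\log r+x\theta)+\operatorname{Im}z^3\qquad(z=x+iy=re^{i\theta},\ 0\le\theta\le\pi),$$
extended evenly in $y$. Indeed, its normal derivative on $\mathbb R$ is $3x^2-\frac2\pi(1+\log|x|)>0$.

### The sharp type, in all dimensions

Let $E\subset\mathbb R^n$ be a regular closed cone with vertex $0$. Each component $\Gamma$ of $\Omega$ is the cone over a domain $\Sigma$ of the unit sphere. Define $\kappa_\Gamma\ge0$ by requiring $\kappa_\Gamma(\kappa_\Gamma+n-2)$ to be the first Dirichlet eigenvalue of $\Sigma$. Call $\Gamma$ **wide** if $\kappa_\Gamma\le p$, and **narrow** otherwise.

For narrow $\Gamma$, let $h_\Gamma$ solve
$$\Delta_{S^{n-1}}h_\Gamma+p(p+n-2)h_\Gamma=0,\qquad h_\Gamma-1\in H_0^1(\Sigma).$$
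Let $K(E,p)$ be the supremum of $1$ and of all values of all the functions $h_\Gamma$.

**Theorem 3.** *The constant $K(E,p)$ is finite. Suppose $\sigma_p(v)<\infty$ and $G\nu\not\equiv\infty$ in each wide component. Then $v$ has a least harmonic majorant in $\Omega$. Extended by $v$ on $E$, this majorant is a balayage $u$, with*
$$\Delta u=\nu|_E+\int_\Omega\omega_y\,d\nu(y),\qquad \sigma_p(v)\le\sigma_p(u)\le K(E,p)\,\sigma_p(v).$$
*For every such cone without wide components, the upper bound is attained by $v=|x|^p$.*

No smoothness is assumed, and there may be infinitely many components. In the plane, $h_\Gamma(\theta)=\cos\bigl(p(\theta-\gamma/2)\bigr)/\cos(p\gamma/2)$. Thus
$$K(S,p)=\frac1{\cos(p\gamma_*/2)},$$
where $\gamma_*$ is the largest opening of a narrow gap, and $\gamma_*=0$ if there is none.

Theorem 3 contains [2, Theorem 8], which gives no bound on the type. The further assertions there, finite density and the Lindelöf condition for $\nu^{\rm bal}$, follow from $\sigma_p(u)<\infty$ by the theorems of Jensen and Lindelöf.

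## 2. Preliminaries

Let $E$ be regular, and let $N$ be the usual fundamental solution, $\Delta N=\delta_0$. Set $G(x,y)=0$ unless $x$ and $y$ lie in the same component of $\Omega$. We use the following standard facts [8, 9, 10].

**(F1)** $G$ is symmetric. For $y\in\Omega$, the function $G(\cdot,y)$ is continuous off $y$, and $\Delta G(\cdot,y)=\omega_y-\delta_y$ on $\mathbb R^n$.

**(F2)** A subharmonic $v$ has a harmonic majorant in a component of $\Omega$ if and only if $G\nu\not\equiv\infty$ there. The least one then equals $v+G\nu$ almost everywhere.

**(F3)** (Poisson–Jensen.) If $U$ is a bounded regular domain and $v$ is subharmonic on $\mathbb R^n$, then $v(x)=\int v\,d\omega_x^U-G_U\nu(x)$ for $x\in U$.

**(F4)** (Domination principle.) If a bounded Green potential is at most a nonnegative superharmonic function on the support of its measure, then the inequality holds everywhere.

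**(F5)** An increasing sequence of subharmonic functions that is locally bounded above converges, outside a polar set, to a subharmonic function. Two subharmonic functions that agree on $E$ outside a polar set agree on all of $E$, by non-thinness.

We also need the bound
$$0\le G(x,y)\le N^-(x-y)+C_R\qquad(|x|\le R,\ y\in\mathbb R^n).\tag{1}$$
For $n\ge3$ it is immediate. For $n=2$, choose a compact nonpolar $F\subset E$. Then
$$G(x,y)\le G_{\mathbb C\setminus F}(x,y)=-N(x-y)+\int N(\xi-y)\,d\omega_x^{\mathbb C\setminus F}(\xi)+g_F(x),$$
where $g_F$, the Green function with pole at infinity, is locally bounded. Since $|\xi-y|\le|x-y|+C_R$, this gives (1).

By symmetry, (1) shows that the potential of a finite measure with bounded support is bounded near infinity.

**Lemma 1.** *If $0\le\mu\le\nu|_\Omega$ and $\mu$ is finite, there is a subharmonic function $v_\mu$ that equals $v+G\mu$ almost everywhere and equals $v$ everywhere on $E$.*

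*Proof.* Fix $R$. Write $v=s+N*(\mu|_{B_{R+1}})$ with $s$ subharmonic. On $B_R$ put
$$v_\mu(x)=s(x)+\int_{B_{R+1}}[N(x-y)+G(x,y)]\,d\mu(y)+\int_{|y|\ge R+1}G(x,y)\,d\mu(y).$$
By (F1) and (1), the integrands are subharmonic in $x\in B_R$ and uniformly bounded above. Hence $v_\mu$ is subharmonic. Both asserted equalities follow from the formula. The definitions for different $R$ agree almost everywhere, hence everywhere. ∎

## 3. Proof of Theorem 1

The method is Runge's pole pushing, as used in harmonic approximation [7]. The additional point is to keep the error nonnegative. This is what preserves subharmonicity across $E$.

**Lemma 2.** *Let $W\subset\Omega$ be a domain and $W'\subset W$ a nonempty open set. Let $\mu$ be a signed measure with compact support in $W$, and let $\varepsilon>0$. There are a finitely supported signed measure $\mu'$ in $W'$ and a compact set $T\subset W$, containing both supports in its interior, such that*
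$$0\le G\mu-G\mu'\le\varepsilon\quad\text{on }\mathbb R^n\setminus T.$$

*Proof.* Choose a domain $V\Subset W$ containing $\operatorname{supp}\mu$ and a point $y_0\in W'$. Choose a compact neighbourhood $T\subset W$ of $\overline V$.

Suppose a signed measure $\tau$ on $\partial T$ annihilates $G(\cdot,y)$ for all $y\in V\cap W'$. The function $G\tau$ is harmonic in $V$ and vanishes on $V\cap W'$, so it vanishes on $V$. Thus $\int G\mu\,d\tau=\int G\tau\,d\mu=0$. By the Hahn–Banach theorem, $G\mu$ lies in the closed span of these functions in $C(\partial T)$.

The function $G(\cdot,y_0)$ is positive and continuous on $\partial T$. Choose $\eta>0$ with $2\eta G(\cdot,y_0)\le\varepsilon$ there. Then choose a finitely supported $\mu''$ in $V\cap W'$ with $|G\mu-G\mu''|\le\eta G(\cdot,y_0)$ on $\partial T$.

For $\mu'=\mu''-\eta\delta_{y_0}$ the desired inequalities hold on $\partial T$. The difference $G\mu-G\mu'$ is bounded and harmonic in $\Omega\setminus T$, vanishes continuously on $E$, and tends to $0$ at infinity if $n\ge3$. The maximum principle finishes the proof. When $n=2$, the point at infinity is polar and can be ignored. ∎

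**Lemma 3.** *Assume condition 2 of Theorem 1. Let $W$ be an unbounded component of $\Omega\setminus\overline B_r$, let $\mu$ be a measure with compact support in $W$, and let $\varepsilon>0$. There is a continuous function $g$ on $\mathbb R^n$, harmonic in $\Omega$ and zero on $E$, such that $0\le G\mu-g\le\varepsilon$ on a neighbourhood of $E\cup\overline B_r$.*

*Proof.* Put $W_0=W$ and $s_0=r$. Given an unbounded component $W_k$ of $\Omega\setminus\overline B_{s_k}$, choose $s_{k+1}>s_k+1$ so that $W_k$ meets $B_{s_{k+1}}$.

Each component of $W_k\setminus\overline B_{s_{k+1}}$ is a component of $\Omega\setminus\overline B_{s_{k+1}}$. Its closure meets $\overline B_{s_{k+1}}$, because $W_k$ is connected. So the bounded components are $s_{k+1}$-islands, and their union is bounded. Hence some component $W_{k+1}$ is unbounded.

Starting with $\mu_0=\mu$, Lemma 2 gives measures $\mu_k$ supported in $W_k$ and compact sets $T_k\subset W_k$ with
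$$0\le G\mu_k-G\mu_{k+1}\le2^{-k-1}\varepsilon\quad\text{off }T_k.$$
The sets $T_k$ tend to infinity. Therefore $G\mu_k$ converges locally uniformly to a continuous function $g$ that is harmonic in $\Omega$ and zero on $E$. We have $0\le G\mu-g\le\varepsilon$ outside $\bigcup T_k$. This union is closed in $\mathbb R^n$ and is contained in $W$. ∎

**Proof that 2 implies 1.** In each shell $\Omega\cap\{m\le|x|<m+1\}$, choose a compact subset carrying all but $2^{-m}$ of its $\nu$-mass. Cover this subset by finitely many closed balls in $\Omega$ of radius at most $1$. We obtain
$$\nu|_\Omega=\nu_0+\sum_{j\ge1}\nu_j,$$
where $\nu_0$ is finite, $\nu_j\ge0$ is carried by a closed ball $Q_j\subset\Omega$, and the family $(Q_j)$ is locally finite in $\mathbb R^n$.

Let $r_j$ be the largest integer $r\ge1$ such that $Q_j$ lies in a component of $\Omega\setminus\overline B_r$ that is not an $r$-island. If there is no such integer, put $r_j=0$ and $g_j=0$. Condition 2 gives $r_j\to\infty$.

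Suppose $r_j\ge1$. If the corresponding component is unbounded, take $g_j$ from Lemma 3 with $\mu=\nu_j$ and $\varepsilon=2^{-j}$. If it is bounded, its closure misses $\overline B_{r_j}$. It is then a component of $\Omega$, so $G\nu_j=0$ on $B_{r_j}$, and we take $g_j=0$.

In all cases $w_j=G\nu_j-g_j$ is continuous off $Q_j$, harmonic in $\Omega\setminus Q_j$, zero on $E$, and nonnegative near $E$. It is therefore subharmonic off $Q_j$. Also $|w_j|\le2^{-j}$ on $B_{r_j}$. Consequently
$$u=v_{\nu_0}+\sum_{j\ge1}w_j$$
is subharmonic on the neighbourhood $\mathbb R^n\setminus\bigcup Q_j$ of $E$, and equals $v$ on $E$. Its distributional Laplacian vanishes in $\Omega$. By Weyl's lemma, after redefinition on a null subset of $\bigcup Q_j$, it is a balayage of $v$.

**Proof that 1 implies 2.** Suppose there are $r$-islands $U_j$ and points $y_j\in U_j$ with $r+2<|y_j|\to\infty$. By connectedness, choose $x_j\in U_j$ with $|x_j|=r+1$.

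Every locally finite positive measure is a Riesz measure [9, Theorem 4.1]. So there is a subharmonic $v$ with
$$\Delta v=\sum_j\frac{j}{G_{U_j}(x_j,y_j)}\,\delta_{y_j}.$$
Suppose $u$ is a balayage of $v$. Since $\partial U_j\subset E\cup\partial B_r$, the domain $U_j$ is regular. Applying (F3) to $u$ and to $v$ gives
$$u(x_j)-v(x_j)\ge j-\int_{\partial B_r}(|u|+|v|)\,d\omega^{U_j}_{x_j}.$$

On $\partial B_r$, this harmonic measure is at most that of $\mathbb R^n\setminus\overline B_r$ at $x_j$. It is thus at most a fixed multiple of surface measure, and the integral is bounded independently of $j$. Since $v$ is harmonic in $B_{r+2}$, we get $u(x_j)\to+\infty$. This contradicts the local upper boundedness of $u$. ∎

## 4. Proof of Theorem 3

For smooth cones, estimates like the next one are classical; see Azarin [11]. The proof here needs no boundary smoothness.

**Lemma 4.** *Let $\Gamma$ be a component of $\Omega$ with base $\Sigma$, and let $\kappa=\kappa_\Gamma$. If $G\nu\not\equiv\infty$ in $\Gamma$, then for each compact $L\subset\Sigma$,*
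$$\int_LG\nu(R\theta)\,d\theta=o(R^\kappa)\qquad(R\to\infty).$$

*Proof.* Let $\varphi>0$ be the $L^2$-normalized first eigenfunction of $\Sigma$. It is bounded. Put $a=\kappa+n-2$, so that $\kappa+a>0$. The function
$$f_R(y)=\varphi(y/|y|)\min\{(|y|/R)^\kappa,(|y|/R)^{-a}\}$$
is positive and superharmonic in $\Gamma$, and
$$\int_\Sigma G(R\theta,y)\varphi(\theta)\,d\theta=\frac{R^{2-n}}{\kappa+a}f_R(y).\tag{2}$$

To prove (2), suppose first that $\Sigma$ is smooth. Then $f_R$ vanishes on $\partial\Gamma$ and at infinity, so it is a Green potential. Its measure is given by the jump of its radial derivative across $|y|=R$, and this yields (2). In general, exhaust $\Sigma$ by smooth domains. Their first eigenvalues converge, their normalized first eigenfunctions converge pointwise and boundedly, and the Green functions of their cones increase to $G$. Dominated convergence, justified by (1), gives (2).

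Fix $x_0\in\Gamma$ with $G\nu(x_0)<\infty$. By the maximum principle, $G(x_0,\cdot)\le Cf_1$ outside a small ball about $x_0$. For large $R$, this and (2) give
$$G(x_0,R\theta)\le CR^{-a}\varphi(\theta),\qquad \int_\Sigma G(x_0,R\theta)\varphi(\theta)\,d\theta=c_0R^{-a},$$
with $c_0>0$.

Choose a compact $L'$ with $L\subset L'\subset\Sigma$ and $C\int_{\Sigma\setminus L'}\varphi^2<c_0/2$. Then $\max_{\theta\in L'}G(x_0,R\theta)\ge cR^{-a}$. The scale-invariant Harnack inequality yields
$$G(x_0,R\theta)\ge c'R^{-a}\qquad(\theta\in L).\tag{3}$$

Put $Q_R(y)=R^{-\kappa}\int_LG(R\theta,y)\,d\theta$. By (2), $Q_R\le CR^{-a}f_R$. In particular $Q_R\to0$ pointwise. By (3), $Q_R\le C'G(x_0,\cdot)$ on $RL$. By (F4) this holds throughout $\Gamma$, with $C'$ independent of large $R$. Dominated convergence gives $\int Q_R\,d\nu\to0$, as required. ∎

**Step 1: narrow components.** Put $\Lambda=p(p+n-2)$, and let $\mathcal G$ be the Dirichlet Green operator of the base of a narrow component $\Gamma$. This operator preserves positivity, and $\|\Lambda\mathcal G\|_{L^2\to L^2}<1$. Hence
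$$h_\Gamma=\sum_{j\ge0}(\Lambda\mathcal G)^j1\ge1 .$$
So $r^ph_\Gamma(\theta)$ is a harmonic majorant of $|x|^p$ in $\Gamma$.

It is the least one. Indeed, by scaling, the least one has the form $r^p\tilde h(\theta)$. The function $\tilde h-1$ is nonnegative and satisfies $-\Delta_{S^{n-1}}(\tilde h-1)=\Lambda\tilde h$. Hence $\tilde h\ge1+\Lambda\mathcal G\tilde h$, and iteration gives $\tilde h\ge h_\Gamma$.

Fix $\sigma>\sigma_p(v)$, and choose $C_0\ge0$ with $v\le\sigma|x|^p+C_0$. By (F2), in each narrow component,
$$v+G\nu\le\sigma r^ph_\Gamma+C_0\quad\text{almost everywhere}.\tag{4}$$
Together with the hypothesis on wide components, this shows that $v$ has a least harmonic majorant in all of $\Omega$.

**Step 2: an estimate outside a small set.** Let $\nu_m$ be the restrictions of $\nu$ to a compact exhaustion of $\Omega$, and put $u_m=v_{\nu_m}$. These subharmonic functions increase with $m$ and equal $v$ on $E$. Since $G\nu_m$ is bounded near infinity,
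$$\|u_m\|:=\sup_x\frac{u_m^+(x)}{(1+|x|)^p}<\infty .$$

Given $\varepsilon>0$, choose a compact $L\subset S^{n-1}\setminus E$ and $\delta>0$ so that the set
$$Z=B_\delta\cup\{x\in\Omega:x/|x|\notin L\}$$
satisfies $|Z\cap B_R|\le\varepsilon|B_R|$ for all $R\ge1$. The set $L$ meets only finitely many components.

Let $K_L<\infty$ be the maximum of $1$ and of the values of the $h_\Gamma$ on $L$. Let $H=G\nu$ on the wide components and $H=0$ elsewhere. By (4), Lemma 4, and the local integrability of $H$ in $\Omega$,
$$u_m\le K_L\sigma|x|^p+C_0+H\quad\text{a.e. off }Z,\qquad \int_{B_R\setminus Z}H=o(R^{n+p}).\tag{5}$$

**Step 3: a uniform bound.** For any $x$, put $R=1+|x|$. The mean value inequality on $B(x,R)\subset B_{2R}$ and (5) give
$$u_m^+(x)\le\frac1{|B_R|}\int_{B_{2R}}u_m^+\le R^p\bigl(C_\varepsilon+2^n3^p\varepsilon\|u_m\|\bigr),$$
where $C_\varepsilon$ is independent of $m$ and $x$. Taking $\varepsilon=2^{-n-1}3^{-p}$, we obtain $\|u_m\|\le2C_\varepsilon$.

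By (F5), the regularized limit $u$ is subharmonic, equals $v$ on $E$, and has $\|u\|<\infty$. It equals $v+G\nu$ almost everywhere, so in $\Omega$ it is the least harmonic majorant. In particular $G\nu\in L^1_{\rm loc}(\mathbb R^n)$. Now (F1) and Fubini's theorem give the formula for $\Delta u$.

Apply what has been proved to $|x|^p$ and to the regular cone whose complement is the union of the narrow components. By Step 1, $r^ph_\Gamma\le C(1+r)^p$ with one constant for all narrow $\Gamma$. Hence $K=K(E,p)<\infty$.

**Step 4: the constant.** The estimate (5) also holds for $u$, and $K_L\le K$. Fix $\eta\in(0,1)$ and apply the mean value inequality on $B(x,\eta|x|)\subset B_{2|x|}$. This gives
$$\sigma_p(u)\le K\sigma(1+\eta)^p+\varepsilon(2/\eta)^n2^p\|u\|.$$
Let $\varepsilon\to0$, then $\eta\to0$, then $\sigma\to\sigma_p(v)$. This proves the upper bound. The lower bound follows from $u\ge v$. The equality statement follows from Step 1. ∎

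## 5. Proof of Theorem 2

If there is no wide gap, part (a) follows from Theorem 3, and $v=|z|^p$ proves part (b). Assume from now on that a wide gap exists. Then $\rho>p$.

The **density** of a measure on a ray will always mean its density with respect to $dt/t$, where $t=|z|$. If $S$ is a single ray, the two sides of its gap coincide, and their contributions are added.

### 5.1. Correctors and chains

For a gap $A$ with $\kappa=\kappa_A$ and an integer $k\ge1$, put
$$e_{A,k}(re^{i(\alpha+\theta)})=r^{k\kappa}\sin k\kappa\theta\ \text{ in }A,\qquad e_{A,k}=0\ \text{ elsewhere}.$$
By Green's formula, $\Delta e_{A,k}$ is carried by the two sides of $A$, has no atom at $0$, and has densities
$$k\kappa\,t^{k\kappa}\qquad\text{and}\qquad(-1)^{k-1}k\kappa\,t^{k\kappa}.\tag{6}$$

A **corrector** is a finite real linear combination $w$ of these functions. Its degree $\deg w$ is the largest exponent $k\kappa_A$ that occurs. The density $D_\ell w$ of $\Delta w$ on a ray $\ell$ is a finite sum of powers of $t$. Let $d(\ell)$ be its leading exponent, with $d(\ell)=-\infty$ if $D_\ell w=0$.

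**Lemma 5.** *Let $\ell$ be a side of a gap.*

*(i) There is a corrector $w$ with $\deg w\le\rho(\ell)$ such that, for large $t$, all its densities are nonnegative and $D_\ell w(t)\ge ct^\lambda$ for some $c>0$ and $\lambda>p$.*

*(ii) Let $w$ be a corrector such that $D_{\ell'}w$ has positive leading coefficient on every ray $\ell'$ with $d(\ell')>p$. If $d(\ell)>p$, then $\deg w\ge\rho(\ell)$.*

*Proof.* (i) Take a chain ending at $\ell$ with $\lambda_1=\rho(\ell)$, and put $k_i=\lambda_i/\kappa_{A_i}$. We construct correctors $w_i$ whose densities, for large $t$, are nonnegative on every ray and at least $c_it^{\lambda_i}$ on both sides of $A_i$, with $c_i>0$.

Since $k_1$ is odd, $w_1=e_{A_1,k_1}$ works. Given $w_i$, put $w_{i+1}=w_i\pm\varepsilon e_{A_{i+1},k_{i+1}}$. One side of $A_{i+1}$ is shared with $A_i$. Choose the sign so that the new term has positive density on the other side. On the shared side, $c_it^{\lambda_i}$ dominates the new term when $\varepsilon$ is small, because $\lambda_i\ge\lambda_{i+1}$. Finally take $w=w_m$.

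(ii) We prove the following by downward induction on $\lambda=d(\ell')>p$: some chain ending at $\ell'$ has $\lambda_1\le\deg w$ and $\lambda_m\ge\lambda$. Only finitely many values of $\lambda$ occur.

Form a finite graph whose edges are the gaps in which $w$ has a nonzero term of exponent $\lambda$. The endpoints of an edge are the sides of that gap. Call the edge $A$ odd or even according to the parity of $\lambda/\kappa_A$. Let $\mathcal C$ be the component containing $\ell'$.

If $\mathcal C$ has an odd edge, a path starting with that edge and leading to $\ell'$ gives a chain with all $\lambda_i=\lambda$.

Otherwise, by (6), the coefficients of $t^\lambda$ at the vertices of $\mathcal C$ sum to zero. The coefficient at $\ell'$ is positive, so the coefficient at some vertex $\ell''$ is negative. The hypothesis then forces $d(\ell'')>\lambda$. Take the chain ending at $\ell''$ given by induction. Append a path in $\mathcal C$ from $\ell''$ to $\ell'$, with all new $\lambda_i$ equal to $\lambda$. ∎

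### 5.2. A signed balayage

We use finite-genus kernels, as in [3], and prove the estimates we need. Let $z=re^{i(\alpha+\theta)}$ and $\zeta=se^{i(\alpha+\psi)}$ lie in a gap $A$, and let $\kappa=\kappa_A$. Mapping $A$ onto a half-plane gives
$$G(z,\zeta)=\frac1\pi\sum_{k\ge1}\frac{(r/s)^{k\kappa}}k\sin k\kappa\theta\,\sin k\kappa\psi\qquad(r<s).\tag{7}$$

Put $q=q(\zeta)=\lfloor p/\kappa\rfloor$ if $s\ge1$, and $q=0$ if $s<1$. For all $z\in\mathbb C$ define
$$G^*(z,\zeta)=G(z,\zeta)-\frac1\pi\sum_{k=1}^q\frac{\sin k\kappa\psi}{ks^{k\kappa}}\,e_{A,k}(z).$$
Then $\Delta_zG^*(z,\zeta)=\omega_\zeta^*-\delta_\zeta$, where $\omega^*_\zeta$ is a signed measure on the sides of $A$ with no atom at $0$. Taking normal derivatives shows that its density on either side is
$$\frac\kappa\pi P_q\bigl((t/s)^\kappa,\kappa\psi\bigr),\qquad P_q(x,\beta)=\frac{x\sin\beta}{1-2x\cos\beta+x^2}-\sum_{k=1}^qx^k\sin k\beta .\tag{8}$$
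In (8), $\psi$ is the angle of $\zeta$ measured from the side in question. For $x<1$ we have $P_q(x,\beta)=\sum_{k>q}x^k\sin k\beta$.

**Lemma 6.** *If $\sigma_p(v)<\infty$, there is a function $u_0$ with the following properties.*

1. *On every disc, $u_0$ is the sum of a subharmonic function and a continuous function. Moreover $u_0=v$ on $S$.*
2. *$\Delta u_0=\nu|_S+\int_\Omega\omega_\zeta^*\,d\nu(\zeta)$.*
3. *$\int_0^{2\pi}|u_0(Re^{i\theta})|\,d\theta+|\Delta u_0|(B_R)=O(R^p\log R)$.*
4. *The narrow gaps contribute a positive measure to $\Delta u_0$. On each side of a wide gap $A$, the contribution of $A$ has density at least $-Ct^p(1+\log t)$ for $t\ge1$, and at least $-Ct^{\kappa_A}$ for $t\le1$.*

*Proof.* Write $\nu|_\Omega=\nu'+\nu''$, where $\nu'$ is the part on which $q=0$.

Apply Theorem 3 to the cone whose complement is the union of the narrow gaps. Then apply Lemma 1 to the mass in the wide gaps inside $B_1$. We obtain a subharmonic function $v'$ that equals $v+G\nu'$ almost everywhere, equals $v$ on $S$, and has $\sigma_p(v')<\infty$.

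The measure $\nu''$ lies in the finitely many wide gaps, outside $B_1$. In one such gap put $m(x)=\min(x^q,x^{q+1})$. We claim that
$$P_q(x,\beta)\ge-Cm(x),\qquad |\omega_\zeta^*|(B_r)+\int_0^{2\pi}|G^*(re^{i\theta},\zeta)|\,d\theta\le Cm\bigl((r/s)^\kappa\bigr).\tag{9}$$

When the argument $x$ of $m$ is at most $1/2$, these bounds follow from the series. When $x\ge1/2$, the subtracted finite sums contribute $O(x^q)=O(m(x))$. For the remaining terms we use $P_0\ge0$, $\omega_\zeta(\mathbb C)=1$, and
$$\int_0^{2\pi}G(re^{i\theta},\zeta)\,d\theta\le\frac2{\pi\kappa}\sum_{k\ge1}k^{-2}.$$
The last bound follows from (7) and symmetry, with Fatou's lemma when $r=s$. This proves (9).

Jensen's formula gives $\nu(B_r)\le Cr^p$ for $r\ge1$. Since $q\kappa\le p<(q+1)\kappa$, summing over dyadic annuli gives
$$\int_Am\bigl((t/|\zeta|)^\kappa\bigr)\,d\nu''(\zeta)\le
\begin{cases}Ct^p(1+\log t),&t\ge1,\\ Ct^{(q+1)\kappa},&t\le1.\end{cases}\tag{10}$$

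Put $u_0=v'+\int G^*(\cdot,\zeta)\,d\nu''(\zeta)$, interpreted on $B_R$ as follows. The function $v'+G(\nu''|_{B_{4R}})$ is given its subharmonic representative from Lemma 1. What remains is a corrector plus the integral over $|\zeta|\ge4R$. By (7), that integral converges uniformly on $B_R$ to a continuous function vanishing on $S$. This proves property 1.

Properties 2–4 follow from (9), (10) and Fubini's theorem. For property 3 we also use that the circular integrals of $|v'|$, and the mass $\Delta v'(B_R)$, are $O(R^p)$. ∎

### 5.3. Proof of part (a)

Let $w'$ be the sum of the correctors in Lemma 5(i), over all sides of wide gaps. By Lemma 6(4), there is $T>1$ such that $\Delta(u_0+w')\ge0$ outside $B_T$.

For $t\le T$, each negative contribution to this measure comes from a gap $A$ with $\kappa_A\le\rho$. It lies on the sides of $A$ and has density $O(t^{\kappa_A})$. There are only finitely many such gaps. By (6), for a large constant $C_1$ the function
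$$u_1=u_0+w'+C_1\sum_{\kappa_A\le\rho}e_{A,1}\tag{11}$$
has a nonnegative Laplacian, carried by $S$.

By Lemma 6(1), $u_1$ equals $v$ on $S$ and is at every point the limit of its means over small discs. It therefore coincides everywhere with its subharmonic representative, and it is a balayage.

By Lemma 6(3), $\int|u_1(Re^{i\theta})|\,d\theta=O(R^\rho)$. Poisson majorization then gives $M(R/2,u_1)=O(R^\rho)$. ∎

### 5.4. Proof of part (b)

Choose a side $\ell$ of a wide gap with $\rho(\ell)=\rho$. Rotate so that $\ell=[0,\infty)$.

**Step 1: the form of a small balayage.** Let $\sigma_p(v)<\infty$. Suppose a balayage $u$ satisfies $M(R,u)=o(R^\rho)$ along some sequence $R\to\infty$. The identity $|u|=2u^+-u$ and the monotonicity of circular means give
$$\int_0^{2\pi}|u(Re^{i\theta})|\,d\theta=o(R^\rho)\tag{12}$$
along that sequence.

Apply (F3) to $u$ and to the function $u_1$ of (11) in a sector $A\cap B_R$. The integrals over the sides cancel. The Poisson kernel of the circular arc gives
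$$u-u_1=\sum_{k\ge1}c_{A,k}e_{A,k},\qquad
c_{A,k}=\frac2{\gamma R^{k\kappa}}\int_0^\gamma(u-u_1)(Re^{i(\alpha+\theta)})\sin k\kappa\theta\,d\theta .$$
By uniqueness of the expansion, $c_{A,k}$ does not depend on $R$. Hence $c_{A,k}=0$ whenever $k\kappa_A>\rho$. Therefore $u=u_0+w$ for a corrector $w$ of degree at most $\rho$.

By (12) and Lemma 6(3), the circular integrals of $|w|$ are $o(R^\rho)$ along the sequence. Orthogonality of the sines then excludes terms of exponent $\rho$. So $\deg w<\rho$.

Next, $\Delta w\ge-\Delta u_0$ and $|\Delta u_0|(B_R)=O(R^p\log R)$. Thus on every ray $\ell'$ with $d(\ell')>p$, the leading coefficient of $D_{\ell'}w$ is positive. By Lemma 5(ii), we obtain a contradiction as soon as $d(\ell)>p$. It remains to construct $v$ that forces this inequality.

**Step 2: a family of test functions.** Let $a$ be a positive continuous $2\pi$-periodic function. If $p$ is an integer, require
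$$\int_0^{2\pi}a(\theta)e^{-ip\theta}\,d\theta=0.\tag{13}$$
Put $R_j=2^{j^2}$ and
$$V(z)=\frac1{2\pi}\int_0^{2\pi}\Bigl(\log|1-ze^{-i\theta}|+\operatorname{Re}\sum_{1\le k\le p}\frac{z^ke^{-ik\theta}}k\Bigr)a(\theta)\,d\theta,$$
$$v(z)=\sum_{j\ge1}R_j^pV(z/R_j).$$

The function $V$ is continuous and subharmonic. It is $O(|z|^{\lfloor p\rfloor+1})$ at $0$. At infinity it is $O(|z|^{p_0})$ for some $p_0<p$, where (13) is used if $p$ is an integer. Hence $v$ is subharmonic and $\sigma_p(v)<\infty$. Its Riesz measure is the sum of the measures $R_j^pa(\theta)\,d\theta$ on the circles $|z|=R_j$. In particular $\nu(\ell)=0$.

Let $A_+$ and $A_-$ be the gaps immediately counterclockwise and clockwise from $\ell$, omitting one that does not exist. Write $\gamma_\pm$, $\kappa_\pm$ and $q_\pm=\lfloor p/\kappa_\pm\rfloor$ for their parameters. By (8) and Lemma 6(2), the density of $\Delta u_0$ on $\ell$ is
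$$\Phi(t)=\sum_jR_j^pF(t/R_j),\qquad
F(\tau)=\sum_\pm\frac{\kappa_\pm}\pi\int_0^{\gamma_\pm}P_{q_\pm}(\tau^{\kappa_\pm},\kappa_\pm\psi)\,a(\pm\psi)\,d\psi .$$

For some $p_1>p$ we have
$$F(\tau)=O(\tau^{p_1})\quad(\tau\to0),\qquad F(\tau)=o(1)-\sum_{0<\lambda\le p}b_\lambda\tau^\lambda\quad(\tau\to\infty).\tag{14}$$
The last sum is finite, and its coefficients are
$$b_\lambda=\sum_{\pm:\ \lambda/\kappa_\pm\in\mathbb N}\frac{\kappa_\pm}\pi\int_0^{\gamma_\pm}a(\pm\psi)\sin\lambda\psi\,d\psi .$$

Since $\Delta u\ge0$, we have $D_\ell w\ge-\Phi$ almost everywhere. Fix $\tau_0>1$. By (14) and $R_{j+1}/R_j\to\infty$, for almost every $t\in I_j=[\tau_0R_j,2\tau_0R_j]$,
$$D_\ell w(t)\ge-\sum_{i\le j}R_i^pF(t/R_i)-o(t^p)\qquad(j\to\infty).\tag{15}$$

**Step 3: the choice of $a$.**

*Case 1: $D_\ell e_{A,k}=0$ whenever $k\kappa_A=p$.* Take $a=1$. All $b_\lambda$ are nonnegative, and $b_{\kappa_A}>0$ for a wide gap $A$ adjacent to $\ell$. So we can choose $\tau_0$ with $F\le-1$ on $[\tau_0,\infty)$.

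By (15), $D_\ell w(t)\ge ct^p$ on $I_j$ for large $j$, with $c>0$. Hence $d(\ell)\ge p$. In this case $D_\ell w$ has no term $t^p$, so $d(\ell)>p$.

*Case 2: $D_\ell e_{A,k}\ne0$ for some $A$ and $k$ with $k\kappa_A=p$.* Write $b_p=\frac1\pi\int a\chi$. Here $\chi$ is the sum, over the signs with $p/\kappa_\pm\in\mathbb N$, of the functions equal to $\kappa_\pm\sin p\psi$ at the angle $\pm\psi$, $0\le\psi\le\gamma_\pm$, and zero elsewhere on the circle. The function $\chi$ is continuous, and $\int\chi\ge0$.

Moreover, $\chi$ has a corner at angle $0$. If $S$ is not a single ray, its derivative jumps there by $p\sum\kappa_\pm>0$, the sum being over the same signs. If $S$ is a single ray, then (6) and the case assumption show that $2p$ is odd. In that situation $\chi=\sin p\theta$ on $[0,2\pi]$, and the jump is $2p$.

If $p$ is not an integer, put $\chi_0=\chi$. If $p$ is an integer, let $\chi_0$ be $\chi$ minus its orthogonal projection onto the span of $\cos p\theta$ and $\sin p\theta$. Because of the corner, $\chi_0\ne0$.

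Take $a=1+\varepsilon\chi_0$, with $\varepsilon>0$ small enough that $a>0$. Then (13) holds when required, and
$$\pi b_p=\int\chi+\varepsilon\int\chi_0^2>0.$$
So we can choose $\tau_0$ and $c>0$ with $F(\tau)\le-c\tau^p$ for $\tau\ge\tau_0$. By (15), $D_\ell w(t)\ge(cj-o(1))t^p$ on $I_j$. Again $d(\ell)>p$.

In both cases the choice of $v$ depends only on $S$, $p$ and $\ell$. By Step 1, no balayage of this $v$ has $\liminf_{r\to\infty}r^{-\rho}M(r,u)=0$. ∎

## References

1. B. N. Khabibullin, *Balayage on a system of rays and entire functions of completely regular growth*, Math. USSR-Izv. **38** (1992), 179–197.
2. B. N. Khabibullin, A. V. Shmeleva, *Balayage of measures and subharmonic functions to a system of rays. I. The classical case*, St. Petersburg Math. J. **31** (2020), 117–156; arXiv:1811.10387. The preprint names the second author as A. V. Khasanova. Theorem numbers follow the preprint.
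3. B. N. Khabibullin, A. V. Shmeleva, Z. F. Abdullina, *Balayage of measures and subharmonic functions to a system of rays. II. Balayages of finite genus and growth regularity on a single ray*, Algebra i Analiz **32**:1 (2020), 208–243; arXiv:1811.10389.
4. B. N. Khabibullin, *Balayage of charge distributions and subharmonic functions onto a strip*, arXiv:2204.07461.
5. H. Yoshida, *Harmonic majorization of a subharmonic function on a cone or on a cylinder*, Pacific J. Math. **148**, no. 2 (1991).
6. V. Azarin, D. Drasin, P. Poggi-Corradini, *A generalization of trigonometric convexity and its relation to positive harmonic functions in homogeneous domains*, arXiv:math/0407315.
7. S. J. Gardiner, *Harmonic Approximation*, Cambridge University Press, 1995.
8. D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.
9. W. K. Hayman, P. B. Kennedy, *Subharmonic Functions*, Vol. I, Academic Press, 1976.
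10. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
11. V. S. Azarin, *Generalization of a theorem of Hayman's on a subharmonic function in an $m$-dimensional cone*, Mat. Sb. **66(108)** (1965), 248–264.
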